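\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Gradient bounds independent of the nonlinearity for equations of Michelson-Sivashinsky type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider viscous Hamilton-Jacobi equations in $\rd$ destabilized by $(-\Delta)^\alpha$, for any $\alpha\in(0,1)$. For every convex Hamiltonian, without growth or coercivity assumptions, bounded Lipschitz data generate global solutions, and the gradient obeys an exponential bound whose constants do not depend on the Hamiltonian. The proof rests on a regularity estimate along the optimally controlled diffusion. When $\alpha\geq1/2$ and $d\geq2$, the bound is false for Hamiltonians that alternate in time between convex and concave. For the nonlinearity $|\nabla\theta|^p$, $p>1$, we also reduce the exponential growth to a power of time, uniformly in the viscosity, if $\alpha<1/2$, and to a power of its logarithm if $\alpha\geq1/2$. The first of these powers is optimal when $p$ is an even integer.
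\end{abstract}

\section{Introduction}
\subsection{Background.}
This paper concerns the Cauchy problem
\begin{equation}\label{main}
\begin{aligned}
&\partial_t\theta-\nu\Delta\theta+H(t,\nabla\theta)=\mu(-\Delta)^{\alpha}\theta,\\
&\theta(0,x)=\theta_0(x),
\end{aligned}
\end{equation}
in $\rd$, with $\nu,\mu>0$ and $\alpha\in(0,1)$. We prove that if $H$ is convex in the gradient, then each $\theta_0\in W^{1,\infty}(\rd)$ gives rise to a unique global solution, and
\[
\|\nabla\theta(t,\cdot)\|_{L^\infty}\leq 2e^{C_0t}\|\nabla\theta_0\|_{L^\infty},
\]
where $C_0$ is determined by $d,\alpha,\nu,\mu$ alone. The same constant serves for all convex $H$, however degenerate or rapidly growing.

For $\alpha=1/2$ and $H(q)=|q|^2/2$, equation \eqref{main} is the Michelson-Sivashinsky model of a hydrodynamically unstable flame front \cite{MS,Siv}. When $\mu\leq0$, the comparison principle and translation invariance show that the Lipschitz constant cannot increase, whatever $H$ is; see \cite{DI,JLR} for the theory of such monotone equations. When $\mu>0$ the comparison principle is lost. In one dimension energy estimates are still available, and Granero-Belinch\'on and Hunter \cite{GH} obtained global solutions and a compact attractor for quadratic $H$ and all $\alpha<1$. Their energy identity has no counterpart when $d\geq2$.

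The work closest to ours is that of Ibdah \cite{Ib}, who treated
\begin{equation}\label{power}
H(q)=-\lambda|q|^p,\qquad \lambda\in\mathbb R,\quad p\geq1,
\end{equation}
in all dimensions, for $\alpha<1/2$ and data that are periodic or vanish at infinity. Using the moduli of continuity of Kiselev, Nazarov, Volberg and Shterenberg \cite{KNS,KNV}, he proved global regularity and the bound $\|\nabla\theta(t,\cdot)\|_{L^\infty}\leq Be^{C_0t}$. His constants do not involve $p$ or $\lambda$. They do depend on the data, and $C_0$ diverges as $\alpha\to1/2$ or $\nu\to0$. The method was carried over to systems with a singular integral of order zero in \cite{Ib2}. The restriction on $\alpha$ arises because the Lipschitz norm does not control $(-\Delta)^\alpha\theta$ pointwise once $\alpha\geq1/2$. Ibdah asks whether $\alpha=1/2$ can be reached, whether the exponential growth is real, and whether it can be removed for periodic solutions.

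We extend his estimate, together with its independence of the nonlinearity, to all $\alpha<1$. We show that in the new range this independence requires a structural hypothesis, and we answer the questions about growth for $\lambda\neq0$ and $p>1$.

\subsection{Main Results.}
Call $H:[0,\infty)\times\rd\to\mathbb R$ \emph{admissible} if it is Borel measurable and, on each bounded set, is bounded and uniformly Lipschitz in $q$. Put $\A:=\nu\Delta+\mu(-\Delta)^\alpha$.

\begin{defn}
A strong solution of \eqref{main} on $[0,T]$ is a bounded continuous function $\theta$, Lipschitz in $x$ uniformly in $t$, such that
\begin{equation}\label{duh}
\theta(t)=e^{t\A}\theta_0-\int_0^te^{(t-\tau)\A}H(\tau,\nabla\theta(\tau))\,d\tau,\qquad t\in[0,T].
\end{equation}
\end{defn}

Unlike \cite{Ib}, we do not ask that $\nabla\theta$ be continuous in $L^\infty$ at $t=0$, since this would force $\nabla\theta_0$ to be uniformly continuous.

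\begin{thm}\label{thm1}
Let $d\geq1$, $\alpha\in(0,1)$ and $\nu,\mu>0$. Let $H$ be admissible, with $H(t,\cdot)$ either convex for all $t$ or concave for all $t$. For every $\theta_0\in W^{1,\infty}(\rd)$, problem \eqref{main} has a unique strong solution on $[0,\infty)$, and
\begin{equation}\label{bound}
\|\nabla\theta(t,\cdot)\|_{L^\infty}\leq2e^{C_0t}\|\nabla\theta_0\|_{L^\infty},\qquad C_0=C_{d,\alpha}\left(\frac{\mu}{\nu^{\alpha}}\right)^{\frac1{1-\alpha}}.
\end{equation}
If $H$ does not depend on $t$, the solution is classical for $t>0$.
\end{thm}

\begin{rem}
Up to the factor $C_{d,\alpha}$, the rate $C_0$ is the maximum of $\mu k^{2\alpha}-\nu k^2$ over $k>0$. The example $H=0$, $\theta_0=\cos kx_1$ therefore shows that \eqref{bound} is optimal in this class, apart from that factor.
\end{rem}

For a fixed superlinear power the growth is much slower. Below, $L$ is the period of $\theta_0$ in each coordinate direction, and $L=\infty$ if no periodicity is assumed.

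\begin{thm}\label{thm2}
Let $H$ be given by \eqref{power} with $\lambda\neq0$ and $p>1$.
\begin{enumerate}[(i)]
\item If $\alpha<1/2$, there is $C=C(d,\alpha,p)$, independent of $\nu$, such that every strong solution satisfies
\begin{equation}\label{poly}
\|\nabla\theta(t,\cdot)\|_{L^\infty}\leq\max\left\{2\|\nabla\theta_0\|_{L^\infty},\ C\left(\frac{\mu}{|\lambda|}\min\big\{(\mu t)^{\frac1{2\alpha}},L\big\}^{1-2\alpha}\right)^{\frac1{p-1}}\right\}.
\end{equation}
\item If $\alpha<1/2$ and $p$ is an even integer, then for every large $L$ there are an $L$-periodic $\theta_0$ with $\|\theta_0\|_{W^{1,\infty}}\leq1$ and a time $t\leq CL^{2\alpha}\log L$ at which $\|\nabla\theta(t,\cdot)\|_{L^\infty}\geq cL^{\frac{1-2\alpha}{p-1}}$.
\item If $\alpha\geq1/2$, there is $n_0=n_0(\alpha,p)$ such that every strong solution satisfies
\[
\|\nabla\theta(t,\cdot)\|_{L^\infty}\leq C\|\nabla\theta_0\|_{L^\infty}+C\log^{n_0}\big(2+\min\{t,L\}\big).
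\]
\end{enumerate}
In (ii) and (iii), the constants $c,C>0$ depend only on $d,\alpha,p,\lambda,\nu,\mu$.
\end{thm}

By (ii), neither the power of $L$ nor the power of $t$ in \eqref{poly} can be lowered when $p$ is even, which includes the physical case $p=2$.

It is natural to hope that Theorem \ref{thm1} holds for all admissible $H$. For $\alpha<1/2$ it does, by the method of \cite{Ib} (see Remark \ref{knv}). Our last result shows that this fails from $\alpha=1/2$ on.

\begin{thm}\label{thm3}
Let $d\geq2$, $\alpha\in[1/2,1)$ and $\nu,\mu,\epsilon>0$. There are $\theta_0\in W^{1,\infty}(\rd)$ and a Hamiltonian
\begin{equation}\label{switch}
H(t,q)=\sigma(t)\,|v(t)\cdot q|,
\end{equation}
where $\sigma(t)\in\{-1,1\}$ and $v(t)\in\rd$ are step functions with finitely many jumps, such that the strong solution satisfies $\|\nabla\theta(t,\cdot)\|_{L^\infty}>\epsilon^{-1}\|\nabla\theta_0\|_{L^\infty}$ at some time $t<\epsilon$.
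\end{thm}

The upper bounds use the optimally controlled diffusion of stochastic control \cite{FS}. Its law is the adjoint solution in the method of Evans \cite{Ev}; see \cite{CGM} for applications to semiconcavity. The new ingredient is Lemma \ref{key}, a Schauder-type estimate along this diffusion in which the size of the drift does not appear. The idea that each dyadic scale adds a controlled amount to the slope, used in Theorem \ref{thm2}(iii), goes back to the work of Khanin, Khmelev and Sobolevskii \cite{KKS} on action minimizers. Li, Ke, Qiu and Zhang \cite{LKQZ} recently used it to obtain a polylogarithmic bound for the one-dimensional Kuramoto-Sivashinsky equation.

Section 2 contains the local theory and two elementary lemmas. Sections 3, 4 and 5 prove the three theorems in order, and Section 6 lists what remains open.

\section{Preliminaries}
\subsection{Notation and Kernel Estimates.}
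Rescaling $t$ and $x$, we take $\nu=\mu=1$; undoing this scaling produces the form of $C_0$ in \eqref{bound}. The substitution $\theta\mapsto-\theta$ exchanges concave and convex Hamiltonians. We write $\|\cdot\|$ for the $L^\infty$ norm, and set
\[
M_0:=\|\nabla\theta_0\|,\qquad s:=2\alpha,\qquad \Lambda^s:=(-\Delta)^\alpha,\qquad \beta:=1+\tfrac12\max\{1,s\}.
\]
Thus $\max\{1,s\}<\beta<2$. With $\delta_zF:=F(\cdot+z)-F$ and $D_yF:=\delta_yF+\delta_{-y}F$, we have
\begin{equation}\label{frac}
\Lambda^sF=-c_{d,s}\int_{\rd}\frac{D_yF}{|y|^{d+s}}\,dy,\qquad c_{d,s}>0.
\end{equation}

Let $\Psi_h$ be the kernel of $e^{h\Delta}$ and $K_h$ that of $e^{h\A}$. Then
\[
K_h=\Psi_{h/2}*\Big(\Psi_{h/2}+\sum_{n\geq1}\frac{h^n}{n!}\big(\Lambda^s\Psi_{h/(2n)}\big)^{*n}\Big).
\]
Since $\|\Lambda^s\Psi_h\|_{L^1}=Ch^{-s/2}$ and $s<2$, the second factor is bounded in $L^1$ for bounded $h$. Hence, for bounded $h$,
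\begin{equation}\label{kern}
\|\nabla^jK_h\|_{L^1}\leq C_jh^{-j/2},\qquad
\|D_yK_h*F\|\leq C\Big(\frac{|y|}{\sqrt h}\Big)^{\beta}\min\big\{\|F\|,\sqrt h\,\|\nabla F\|\big\}.
\end{equation}
The second bound follows by interpolating between the corresponding bounds with exponents $1$ and $2$. Both bounds also hold for $\Psi_h$.

\subsection{Local Theory.}
\begin{prop}\label{local}
Let $H$ be admissible and $\theta_0\in W^{1,\infty}(\rd)$. There is a unique maximal strong solution, and it continues for as long as $\|\nabla\theta(t)\|$ stays bounded. It is classical for $t>0$ if $H$ is independent of $t$. If $H$ is smooth and $\theta_0\in C_b^\infty$, all derivatives of $\theta$ are bounded on compact intervals of existence.
\end{prop}
\begin{proof}
By \eqref{kern}, the right side of \eqref{duh} is a contraction for short times, in the norm $\sup_t\|\theta(t)\|_{W^{1,\infty}}$, on the set where $\sup_t\|\nabla\theta(t)\|\leq CM_0+1$. The time depends only on $M_0$ and the local bounds for $H$. This gives existence, uniqueness and continuation. Also by \eqref{kern}, the integral in \eqref{duh} gains any number of spatial derivatives less than two in the H\"older scale. For smooth data this can be iterated indefinitely. For $H=H(q)$ it shows that $H(\nabla\theta)$ is H\"older continuous in $x$, and then that $\nabla^2\theta$ is, locally uniformly in $t>0$. Regularity in time follows from interpolation and the equation.
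\end{proof}

It suffices to prove our upper bounds for smooth $H$ and $\theta_0\in C_b^\infty$. Indeed, let $H_n$ and $\theta_{0,n}$ be mollifications. Mollifying preserves convexity and periodicity, and does not increase $M_0$. Once \eqref{bound} is known for smooth data, the corresponding solutions $\theta_n$ are global and bounded in $W^{1,\infty}$ on bounded time intervals, uniformly in $n$. On a compact interval of existence of $\theta$, let $R$ bound all the gradients. Then $\epsilon_n(t):=\sup_{|q|\leq R}|H_n-H|(t,q)$ tends to zero boundedly almost everywhere, and $e_n(t):=\|\theta_n(t)-\theta(t)\|_{W^{1,\infty}}$ satisfies
\[
e_n(t)\leq Ct^{-1/2}\|\theta_{0,n}-\theta_0\|+C\int_0^t(t-\tau)^{-1/2}(e_n+\epsilon_n)(\tau)\,d\tau.
\]
The lemmas of Fatou and Gronwall give $\limsup_ne_n(t)=0$ for $t>0$, so the bounds pass to $\theta$.

\subsection{Two Estimates for Differences.}
The first lemma depends on the size of $H$ and is not used for Theorem \ref{thm1}.

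\begin{lem}\label{crude}
Suppose that $\|\nabla\theta\|\leq M$ and $|H(\cdot,\nabla\theta)|\leq aM$ on $[0,t]$, with $a\geq1$. Then
\[
\|D_y\theta(t)\|\leq CM|y|^\beta\max\{t^{-1/2},a\}^{\beta-1}.
\]
\end{lem}
\begin{proof}
Let $\ell:=\min\{\sqrt t,1/a\}$ and start \eqref{duh} at time $t-\ell^2$. By \eqref{kern}, $\|D_y\theta(t)\|\leq CM|y|^\beta(\ell^{1-\beta}+a\ell^{2-\beta})$, and $a\ell\leq1$.
\end{proof}

The second lemma recovers the gradient from one-sided information.

\begin{lem}\label{dyadic}
For Lipschitz $F$, let $Q(r):=\sup\{\delta_zF(x)/r:x\in\rd,\ |z|=r\}$. Then for each $r>0$,
\[
\|\nabla F\|\leq Q(r)+\sum_{n\geq1}\ \sup_{x,\ |y|=2^{-n}r}\frac{(D_yF(x))_+}{|y|}.
\]
\end{lem}
\begin{proof}
The identity $2\delta_yF(x)=\delta_{2y}F(x-y)+D_yF(x)$ shows that $Q(2^{-n}r)-Q(2^{1-n}r)$ is at most the $n$th term of the sum. Moreover, $\liminf_nQ(2^{-n}r)\geq|\nabla F(x)|$ wherever $F$ is differentiable.
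\end{proof}

\section{Proof of Theorem \ref{thm1}}
\subsection{Strategy of the Proof.}
In this section $H$ is smooth and convex in $q$, $\theta_0\in C_b^\infty$, and all constants depend only on $d$ and $\alpha$.

We do not attempt to bound $\Lambda^s\theta$ pointwise. We bound the time integral of its increments along the backward stochastic characteristics. In a frame moving with the drift of such a characteristic, $\theta$ solves a heat equation with two sources. One is the nonlocal term. The other is the gap between $H$ and its tangent plane. The gap is nonnegative, and its integral is controlled by increments of $\theta$ and of the nonlocal term, with no reference to $H$. The heat kernel gains almost two derivatives while the nonlocal term costs $s<2$, so the estimate closes for short times.

Fix a point $(t,x)$ and $0<T\leq t$, and suppose $\|\nabla\theta\|\leq M$ on $[t-T,t]$. For $\tau\in[0,T]$ put
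\[
u(\tau,\cdot):=\theta(t-\tau,\cdot),\qquad H_\tau:=H(t-\tau,\cdot),\qquad b(\tau,\cdot):=\nabla_qH_\tau(\nabla u(\tau,\cdot)).
\]
Then $\partial_\tau u+\Delta u=H_\tau(\nabla u)-\Lambda^su$. Let $W$ be a Brownian motion with generator $\Delta$ and $W_0=0$. As $b$ is bounded and Lipschitz, the equation
\[
\dot Y_\tau=-b(\tau,Y_\tau+W_\tau),\qquad Y_0=x,
\]
has a unique solution for each path, and this solution is adapted to $W$. Set $X:=Y+W$. With all differences evaluated at $(\tau,X_\tau)$, define
\[
g(\tau,z):=\delta_z\big[H_\tau(\nabla u)\big]-b(\tau,X_\tau)\cdot\delta_z\nabla u,\qquad f(\tau,z):=\delta_z\Lambda^su.
\]
Convexity gives $g\geq0$, and this is its only use. By It\^o's formula,
\[
\E\,\delta_zu(\tau,X_\tau)-\delta_z\theta(t,x)=\E\int_0^\tau(g-f)(\tau',z)\,d\tau'.
\]
Writing $J(z):=\E\int_0^T|f(\tau,z)|\,d\tau$, we obtain for all $z\in\rd$ and $\tau\in[0,T]$
\begin{align}
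\E\int_0^Tg(\tau',z)\,d\tau'&\leq2M|z|+J(z),\label{gap}\\
\delta_z\theta(t,x)&\leq\E\,\delta_zu(\tau,X_\tau)+J(z).\label{first}
\end{align}
Adding \eqref{first} for $z=\pm y$ and averaging in $\tau$ gives
\begin{equation}\label{second}
D_y\theta(t,x)\leq\frac1T\,\E\int_0^T|D_yu(\tau,X_\tau)|\,d\tau+J(y)+J(-y).
\end{equation}

\subsection{Regularity along the Diffusion.}
Let $\ell:=\sqrt T$ and
\[
N:=\sup_{z\in\rd}\frac{J(z)}{\ell+|z|}.
\]
This number is finite because $\Lambda^su$ is bounded. By \eqref{gap} and $g\geq0$,
\begin{equation}\label{source}
\E\int_0^T|g-f|(\tau,z)\,d\tau\leq2(M+N)(\ell+|z|).
\end{equation}

\begin{lem}\label{key}
For $|y|\leq\ell$ and $z\in\rd$,
\[
\E\int_0^T|D_yu(\tau,X_\tau+z)|\,d\tau\leq C(M+N)\,T\,(\ell+|z|)\Big(\frac{|y|}{\ell}\Big)^\beta.
\]
\end{lem}
\begin{proof}
For each path, $V(\tau,w):=u(\tau,Y_\tau+w)$ solves
\[
\partial_\tau V+\Delta V=(g-f)(\tau,w-W_\tau)+c(\tau),
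\]
where $c(\tau)$ does not depend on $w$. We write Duhamel's formula between $\tau$ and $T$, apply $D_y$, which removes $c$, and evaluate at $W_\tau+z$. This gives
\begin{equation}\label{path}
\begin{aligned}
D_yu(\tau,X_\tau+z)={}&\big(D_y\Psi_{T-\tau}*V(T)\big)(W_\tau+z)\\
&-\int_0^{T-\tau}\!\!\int_{\rd}D_y\Psi_h\big(z-w-(W_{\tau+h}-W_\tau)\big)\,(g-f)(\tau+h,w)\,dw\,dh.
\end{aligned}
\end{equation}
By \eqref{kern}, the first term is at most $CM|y|^\beta(T-\tau)^{(1-\beta)/2}$ in absolute value.

In the second term the kernel and the source are correlated, and we control only the first moment of the source. However, the left side of \eqref{path} depends only on the path up to time $\tau$. We may therefore restrict to paths that behave well afterwards.

Fix $\varepsilon>0$ with $(d+2)\varepsilon+\beta/2<1$, and let $\rho(h):=\rho_0(T/h)^\varepsilon$. Brownian paths are H\"older continuous with exponent $\frac12-\varepsilon$. By scaling, we can thus choose $\rho_0\geq1$, independent of $T$ and $\tau$, such that
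\[
G_\tau:=\big\{|W_{\tau+h}-W_\tau|\leq\rho(h)\sqrt h\ \text{ for all }h\in(0,T]\big\}
\]
has probability at least $1/2$. This event is independent of $D_yu(\tau,X_\tau+z)$.

Let $\Phi_h(w):=h^{-d/2}(1+|w|/\sqrt h)^{-d-2}$. We have $\Psi_h+h|\nabla^2\Psi_h|\leq C\Phi_h$ and
\[
\Phi_h(w-\xi)\leq(1+|\xi|/\sqrt h)^{d+2}\,\Phi_h(w).
\]
Use Taylor's formula if $|y|\leq\sqrt h$, and the triangle inequality otherwise. For $|\xi|\leq\rho(h)\sqrt h$ we find
\[
|D_y\Psi_h(w-\xi)|\leq\Phi^*_h(w):=C\rho(h)^{d+2}\Big(\frac{|y|}{\sqrt h}\Big)^\beta\sum_{j=-1}^1\Phi_h(w+jy).
\]
The kernel $\Phi_h^*$ is deterministic. Multiply the absolute value of \eqref{path} by the indicator of $G_\tau$ and take expectations:
\[
\tfrac12\E|D_yu(\tau,X_\tau+z)|\leq CM|y|^\beta(T-\tau)^{\frac{1-\beta}2}+\int_0^{T-\tau}\!\!\int_{\rd}\Phi_h^*(z-w)\,\E|g-f|(\tau+h,w)\,dw\,dh.
\]
Now integrate in $\tau$. The first term contributes $CMT\ell(|y|/\ell)^\beta$. Since $|y|,\sqrt h\leq\ell$, we have
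\[
\int_{\rd}\Phi_h(z-w+jy)(\ell+|w|)\,dw\leq C(\ell+|z|).
\]
By \eqref{source}, the second term therefore contributes at most
\[
C(M+N)(\ell+|z|)\Big(\frac{|y|}\ell\Big)^\beta\int_0^T\Big(\frac Th\Big)^{(d+2)\varepsilon+\beta/2}dh.
\]
The last integral equals $CT$ by the choice of $\varepsilon$.
\end{proof}

\begin{lem}\label{close}
There is $T_0=T_0(d,\alpha)\in(0,1]$ such that $N\leq CM\ell^{2-s}$ whenever $T\leq T_0$.
\end{lem}
\begin{proof}
Express $f$ by \eqref{frac}. For $|y|\leq\ell$, apply Lemma \ref{key} at $z$ and at $0$; the integral in $y$ converges because $\beta>s$. For $|y|>\ell$, use $|\delta_zD_yu|\leq4M|z|$. Together these give
\[
J(z)\leq C(M+N)T\ell^{-s}(\ell+|z|).
\]
Thus $N\leq C(M+N)\ell^{2-s}$, and for small $\ell$ the term containing $N$ is absorbed.
\end{proof}

\subsection{The Gradient Bound.}
Define $\eta:=(2-s)/\beta$ and $1+\kappa:=(1+\beta\eta)/(1+\eta)$. Then $\kappa>0$, since $\beta>1$.

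\begin{prop}\label{semi}
Let $0<t\leq T_0$, suppose $\|\nabla\theta\|\leq M$ on $[0,t]$, and put $r_0:=t^{(1+\eta)/2}$. Then for all $x$,
\begin{align}
D_y\theta(t,x)&\leq CM|y|^{1+\kappa}&&\text{if }|y|\leq r_0,\label{semiconc}\\
\delta_z\theta(t,x)&\leq(M_0+CMr_0^\kappa)\,r_0&&\text{if }|z|=r_0.\label{incr}
\end{align}
\end{prop}
\begin{proof}
Given $0<|y|\leq r_0$, choose $T=\ell^2\leq t$ so that $|y|=\ell^{1+\eta}$. By \eqref{second} and Lemmas \ref{key} and \ref{close},
\[
D_y\theta(t,x)\leq CM\ell\big((|y|/\ell)^\beta+\ell^{2-s}\big)=2CM\ell^{1+\beta\eta}=2CM|y|^{1+\kappa}.
\]
For \eqref{incr}, take $\tau=T=t$ in \eqref{first}. Lemma \ref{close} gives $J(z)\leq CM\ell^{3-s}=CMr_0^{1+\kappa}$.
\end{proof}

By Lemma \ref{dyadic} and Proposition \ref{semi},
\[
\|\nabla\theta(t)\|\leq M_0+Ct^{\kappa(1+\eta)/2}\sup_{[0,t]}\|\nabla\theta\|,\qquad t\leq T_0.
\]
Hence there is $T_1=T_1(d,\alpha)>0$ such that $\|\nabla\theta(t)\|\leq2M_0$ at all times $t\leq T_1$ in the interval of existence. Iterating gives $\|\nabla\theta(t)\|\leq2^{1+t/T_1}M_0$. Proposition \ref{local} and the approximation argument following it complete the proof of Theorem \ref{thm1}.\qed

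\section{Proof of Theorem \ref{thm2}}
\subsection{Using Strict Convexity.}
Multiplying $\theta$ by a constant, we may take $H=|q|^p$ in addition to $\nu=\mu=1$. Inequality \eqref{poly} is invariant under all these rescalings, so its constant will not depend on $\nu$. If $M_0=0$ the solution is constant, so assume $M_0>0$.

For the upper bounds we again use mollified data, and we mollify $H$ at a scale smaller than $M_0$. Let $m:=\max\{p,2\}$. For $M\geq M_0$ and $|q|,|q'|\leq M$,
\begin{equation}\label{breg}
H(q')-H(q)-\nabla H(q)\cdot(q'-q)\geq c_pM^{p-m}|q'-q|^m.
\end{equation}
This is the usual convexity inequality for $|q|^p$ on the ball of radius $2M$, averaged against the mollifier.

\begin{lem}\label{strict}
Let $M\geq M_0$, $r>0$, $0<\varepsilon\leq1$, and suppose $T:=r/(\varepsilon M^{p-1})\leq t$. Assume that on $[t-T,t]$ we have $\|\nabla\theta\|\leq M$, and $\|\delta_z\Lambda^s\theta\|\leq\varepsilon^2M^p$ for $|z|\leq r$. Then for $|y|=r$ and all $x$,
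\[
\delta_y\theta(t,x)\leq\big(\|\nabla\theta(t-T)\|+\varepsilon M\big)r,\qquad D_y\theta(t,x)\leq C_p\,\varepsilon^{1/m}Mr.
\]
\end{lem}
\begin{proof}
For $|z|\leq r$ we have $J(z)\leq T\varepsilon^2M^p=\varepsilon Mr$, so the first claim follows from \eqref{first}. By \eqref{gap}, \eqref{breg} and H\"older's inequality,
\[
\frac1T\E\int_0^T|\delta_z\nabla u(\tau,X_\tau)|\,d\tau\leq\Big(\frac{3Mr}{c_pM^{p-m}T}\Big)^{1/m}=CM\varepsilon^{1/m}.
\]
Insert this in \eqref{second}, using $D_yu=\int_0^1y\cdot(\delta_{ay}\nabla u-\delta_{-ay}\nabla u)\,da$.
\end{proof}

\subsection{The Upper Bounds.}
Let $M:=\max_{[0,t]}\|\nabla\theta\|$. The asserted bounds are nondecreasing in $t$, so we may assume $M=\|\nabla\theta(t)\|$. Let $Q$ be as in Lemma \ref{dyadic} for $F=\theta(t)$. Periodicity is preserved by uniqueness, and therefore
\begin{equation}\label{triv}
Q(r)\leq\frac{\sqrt d\,LM}{r},\qquad|\delta_zD_y\theta|\leq4M\min\{|y|,|z|,\sqrt d\,L\}.
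\end{equation}

\begin{proof}[Proof of (i)]
Assume $M>2M_0$. Since $s<1$, \eqref{frac} and \eqref{triv} give
\begin{equation}\label{holder}
\|\delta_z\Lambda^s\theta\|\leq C_1M|z|^{1-s}.
\end{equation}
Define $R$ by $C_1R^{1-s}=M^{p-1}$. We must show that $R\leq C\min\{t^{1/s},L\}$. For $r\leq R$, Lemma \ref{strict} applies with
\[
\varepsilon(r)=(r/R)^{\frac{1-s}2},\qquad T(r)=C_1^{-1}R^s(r/R)^{\frac{1+s}2},
\]
provided $T(r)\leq t$. In that case it applies at all smaller scales too, and Lemma \ref{dyadic} yields
\[
M\leq Q(r)+C_2M\varepsilon(r)^{1/m}.
\]
Fix $c_0=c_0(d,\alpha,p)\in(0,1)$ so that $\varepsilon(c_0R)\leq1/4$ and $C_2\varepsilon(c_0R)^{1/m}\leq1/4$.

Suppose $T(c_0R)\geq t$, and choose $r\leq c_0R$ with $T(r)=t$. Then $Q(r)\leq M_0+M/4$ by Lemma \ref{strict}, so $M\leq2M_0$, a contradiction. Thus $T(c_0R)<t$, which means $R^s\leq Ct$. We may now take $r=c_0R$ to get $Q(c_0R)\geq3M/4$. By \eqref{triv}, $R\leq CL$.
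\end{proof}

\begin{proof}[Proof of (iii)]
By Theorem \ref{thm1}, $\|\nabla\theta\|\leq M_1:=2e^{2C_0}M_0$ on $[0,2]$. We may assume that $M$ exceeds both $4M_1$ and a large constant. In particular $t>2$. Put
\[
\vartheta:=\tfrac14(p-1)(2-\beta),\qquad Z:=\log M+\log(2+\min\{t,L\}).
\]
It suffices to prove $Z>M^{\vartheta/(2m)}$, which gives (iii) with $n_0=2m/\vartheta$. Suppose the contrary.

On $[1,t]$, Lemma \ref{crude} with $a=CM^{p-1}$ gives $\|D_y\theta\|\leq CM^{p-4\vartheta}|y|^\beta$. Use this in \eqref{frac} for $|y|\leq1$, and use \eqref{triv} for $|y|>1$. Since $s\geq1$ and $p-4\vartheta\geq1$, we obtain
\[
\|\delta_z\Lambda^s\theta\|\leq CM^{p-4\vartheta}Z\leq M^{p-2\vartheta},\qquad|z|\leq tM^{p-1}.
\]
So Lemma \ref{strict} applies with $\varepsilon=M^{-\vartheta}$ at every scale up to $r_1:=(t-1)\varepsilon M^{p-1}$.

Take $r:=\min\{r_1,4\sqrt d\,L\}$. Then $Q(r)\leq\max\{M_1+\varepsilon M,M/4\}\leq M/2$. In Lemma \ref{dyadic}, the terms with $|y|\leq1/M$ sum to at most $CM^{1-\kappa}$, by \eqref{semiconc} on $[t-T_0,t]$. There are at most $CZ$ other terms, each bounded by $CM^{1-\vartheta/m}$. Hence
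\[
M\leq\tfrac12M+CM^{1-\kappa}+CM^{1-\vartheta/(2m)},
\]
which is impossible for large $M$.
\end{proof}

\subsection{The Lower Bound.}
\begin{proof}[Proof of (ii)]
We construct a solution issuing from the longest unstable wave by the classical method of majorants. Let $R:=L/(2\pi)$ and
\[
\theta(t,x)=R^{\frac{p-s}{p-1}}\,\Theta(t_0+R^{-s}t,\,x_1/R).
\]
As $p$ is even, the equation becomes $\partial_t\Theta+(\Theta')^p=\mathcal B\Theta$ on $\mathbb R/2\pi\mathbb Z$, where $\mathcal B$ has symbol $|k|^s-R^{s-2}k^2$. Let $a:=1-R^{s-2}$. We seek $\Theta=\sum_{n\geq1}e^{nat}\Theta_n(x)$, with $\Theta_1=\cos x$ and
\[
(na-\mathcal B)\Theta_n=-\sum_{n_1+\dots+n_p=n}\Theta_{n_1}'\cdots\Theta_{n_p}',\qquad n\geq2.
\]
For $n\geq2$, $|k|\leq n$ and large $R$, the symbol of $na-\mathcal B$ is at least $(a-2^{s-1})n\geq cn$. The recursion therefore defines trigonometric polynomials $\Theta_n$ of degree at most $n$. The numbers $w_n:=n\sum_k|\widehat\Theta_n(k)|$ satisfy $w_1=1$ and $w_n\leq c^{-1}\sum w_{n_1}\cdots w_{n_p}$. They are dominated by the Taylor coefficients of the analytic solution of $w=\zeta+c^{-1}w^p$ with $w(0)=0$. Thus $w_n\leq C^n$, uniformly in $R$.

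Consequently there is $\zeta_0>0$, independent of $R$, such that for $e^{at}\leq\zeta_0$ the series defines a smooth solution with
\[
\|\Theta(t)-e^{at}\cos x\|_{W^{1,\infty}}\leq\tfrac12e^{at}.
\]
Choose $t_0$ with $e^{at_0}=R^{-1-\frac{p-s}{p-1}}$, so that $\|\theta_0\|_{W^{1,\infty}}\leq C/R$. The time $t$ at which $e^{a(t_0+R^{-s}t)}=\zeta_0$ is at most $CR^s\log R$. At that time $\|\nabla\theta(t)\|\geq\frac12\zeta_0R^{\frac{1-s}{p-1}}$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}
\subsection{Strategy of the Proof.}
Here $1\leq s<2$, and it suffices to take $d=2$. Next to a concave corner of a function $\chi$, the quantity $\A\chi$ is arbitrarily large. We design a profile $\chi$ with many corners, so that the linear flow increases its whole modulus of continuity at a large rate. Short bursts of \eqref{switch} then restore the corners without giving up the gain, and the cycle is repeated.

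For $v\in\mathbb R^2$, let
\[
E_v^-F(x):=\min_{|a|\leq1}F(x+av),\qquad E_v^+F(x):=\max_{|a|\leq1}F(x+av).
\]
A \emph{word} is a finite composition of operators $E_v^\pm$ and $e^{\tau\A}$. Its \emph{duration} is the sum of the times $\tau$.

\begin{lem}\label{word}
Let $S$ be a word of duration $\tau$, $F\in W^{1,\infty}(\mathbb R^2)$ and $\varepsilon>0$. For some Hamiltonian of the form \eqref{switch}, the solution with datum $F$ satisfies $\|\theta(t)-SF\|<\varepsilon$ at a time $t<\tau+\varepsilon$.
\end{lem}
\begin{proof}
Each factor preserves $W^{1,\infty}$ and is continuous in the uniform norm. We can thus replace the factors one at a time, in the order in which they act, and need only treat a single factor. For $e^{\tau\A}$ take $H=0$.

For $E_v^-$ take $H=|v\cdot q|/h$ on $[0,h]$, with $h\leq1$. By Theorem \ref{thm1} and \eqref{duh}, $\theta$ is bounded in $W^{1,\infty}$ on $[0,h]$, uniformly in $h$. Lemma \ref{crude} and \eqref{frac} then give
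\[
\int_0^h\|\Lambda^s\theta(t)\|\,dt\leq C\int_0^h\big(t^{\frac{1-\beta}2}+h^{1-\beta}\big)dt\longrightarrow0\qquad(h\to0).
\]
By the maximum principle, this integral bounds $\|\theta(h)-w_h(1)\|$, where
\[
\partial_tw_h+|v\cdot\nabla w_h|=h\Delta w_h,\qquad w_h(0)=F.
\]
For bounded Lipschitz data, vanishing viscosity approximations converge uniformly to the viscosity solution \cite{CL}. By the Hopf-Lax formula, that solution equals $E_v^-F$ at time $1$. The case of $E_v^+$ follows by changing signs.
\end{proof}

\subsection{Operations on Plane Waves.}
For $P$-periodic Lipschitz functions $\phi,c$ on $\mathbb R$, set
\[
I_c^-\phi(\xi):=\min_k\,[\phi(\xi+k)+c(k)],\qquad I_c^+\phi(\xi):=\max_k\,[\phi(\xi+k)+c(k)].
\]
The second dimension allows us to realize these operations, by storing $c$ in the initial datum as a very long wave.

\begin{lem}\label{plane}
Suppose $\tilde\phi$ is obtained from $\phi$ by finitely many operations $I_c^\pm$ and one-dimensional flows $e^{\tau_j\A}$. For each unit vector $e$ and each $\varepsilon>0$ there are a word $S$ of duration $\sum\tau_j$, a unit vector $\tilde e$ and $\psi\in W^{1,\infty}(\mathbb R^2)$ such that
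\[
\|\nabla\psi\|<\varepsilon,\qquad\big\|S\big(\phi(e\cdot x)+\psi\big)-\tilde\phi(\tilde e\cdot x)\big\|<\varepsilon.
\]
Moreover, $\|\psi\|$ and the Lipschitz constant of $S$ in the uniform norm have bounds independent of $e$ and $\varepsilon$.
\end{lem}
\begin{proof}
We use induction on the number of operations, the case of none being trivial. Let $\phi_1$ be the result of the first operation. If this is $e^{\tau\A}$, put $S_1:=e^{\tau\A}$, $\psi_1:=0$ and $e':=e$.

If it is $I_c^\pm$, choose a unit vector $e'\neq\pm e$ so close to $e$ that $\psi_1(x):=c((e-e')\cdot x)$ has $\|\nabla\psi_1\|<\varepsilon/2$. Take $v\perp e'$ with $v\cdot e=P$, and put $S_1:=E_v^\pm$. On a segment $\{x+av:|a|\leq1\}$, the coordinate $\xi=e'\cdot x$ is constant, while $k=(e-e')\cdot x$ runs through two periods. Also $e\cdot x=\xi+k$. So in both cases
\[
S_1\big(\phi(e\cdot x)+\psi_1\big)=\phi_1(e'\cdot x).
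\]

Apply the induction hypothesis to $\phi_1$ and $e'$ with tolerance $\varepsilon'$, obtaining $S'$ and $\psi'$. For any bounded continuous $F$, the quantity $\|S_1(F+\psi')-S_1F-\psi'\|$ is at most $|v|\varepsilon'$ if $S_1=E_v^\pm$. If $S_1=e^{\tau\A}$, it is at most
\[
\int|K_\tau(z)|\min\{\varepsilon'|z|,2\|\psi'\|\}\,dz.
\]
Both bounds tend to zero with $\varepsilon'$, while the Lipschitz constant of $S'$ stays bounded. Hence $S:=S'S_1$ and $\psi:=\psi_1+\psi'$ work for small $\varepsilon'$. The last assertion is inherited, because $E^\pm_v$ is nonexpansive and $\|\psi_1\|\leq\|c\|$.
\end{proof}

\subsection{Constructing the Profile.}
\begin{lem}\label{profile}
For every $\Gamma>0$ there is a periodic function $\chi$, with $\|\chi'\|\leq1$ and $\chi(1)-\chi(0)=1$, such that for all small $\tau>0$,
\[
I_{c_2}^+I_{c_1}^-e^{\tau\A}\chi=(1+\Gamma\tau)\chi
\]
for suitable Lipschitz functions $c_1,c_2$ of the same period.
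\end{lem}
\begin{proof}
Write $\phi:=e^{\tau\A}\chi$ and $\omega_\phi(h):=\max\delta_h\phi$. It is enough to arrange that
\begin{equation}\label{gain}
\omega_\phi(h)\geq(1+\Gamma\tau)\max\delta_h\chi\qquad\text{for all }h.
\end{equation}
Indeed, $c_1=-\phi$ gives $I_{c_1}^-\phi(\xi)=-\omega_\phi(-\xi)$. With $c_2(k)=(1+\Gamma\tau)\chi(-k)$ we then get, as in McShane's extension formula,
\[
I_{c_2}^+I_{c_1}^-\phi(\xi)=\max_a\big[(1+\Gamma\tau)\chi(a)-\omega_\phi(a-\xi)\big].
\]
By \eqref{gain} the maximum is attained at $a=\xi$.

Let $\varrho$ be smooth, odd, nondecreasing and concave on $[0,\infty)$, with $\varrho(x)=x$ on $[0,1]$ and $\varrho=3/2$ on $[2,\infty)$. It has modulus of continuity $\omega(h):=2\varrho(h/2)$, and $\min\{h/2,3\}\leq\omega(h)\leq3$. For $a\in[1/2,3]$ define the tooth
\[
\chi_a(x):=\max\Big\{-\tfrac32,\ \min\big\{\varrho(x),\ \varrho(a)-\tfrac12(x-a)\big\}\Big\}.
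\]
It equals $\varrho$ for $x\leq a$, its slope drops by at least $1/2$ at $a$, and it equals $-3/2$ outside $[-2,9]$. It has modulus $\omega$, because the linear piece truncated at $\pm3/2$ does, and maxima and minima preserve a modulus.

Let $n$ be a large even integer. Put $a_j:=3-j/n$ for $0\leq j\leq5n/2$, and $P:=100(1+5n/2)$. Let $\chi$ be the maximum of the teeth $\chi_{a_j}(x-20j)$, their reflections about $x=P/5$, and all translates of these by multiples of $P$. The teeth do not overlap. The function $\chi$ is $P$-periodic, is symmetric about $P/5$, has modulus $\omega$, and equals $-3/2$ on $[2-3P/5,-2]$. Its corners are at least $4$ apart, and $|\chi''|\leq C$ between them, uniformly in $n$. By symmetry and periodicity, we need \eqref{gain} only for $0<h\leq P/2$.

For $1\leq h\leq5$, choose $j$ with $a_j-h/2\in[1/n,2/n]$ and put $x_\pm:=20j\pm h/2$. For $5<h\leq P/2$, put $x_+:=3-1/n$ and $x_-:=x_+-h$. In both cases
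\[
x_+-x_-=h,\qquad\chi(x_+)-\chi(x_-)=\omega(h).
\]
The point $x_-$ is at distance at least $1$ from all corners, so $|\A\chi(x_-)|\leq C$. The point $x_+$ is at distance between $1/n$ and $2/n$ from a concave corner, so $D_y\chi(x_+)\leq Cy^2-\frac12(y-2/n)_+$ for $0<y\leq1$. By \eqref{frac} and $s\geq1$,
\[
\A\chi(x_+)-\A\chi(x_-)\geq c\int_{4/n}^1y^{-s}\,dy-C\geq c\log n-C'.
\]
Fix $n$ so that the right side exceeds $3\Gamma+1$.

We claim that $\phi=\chi+\tau\A\chi+o(\tau)$, uniformly at distance at least $1/n$ from the corners. We have $\phi-\chi=\int_0^\tau K_t*\A\chi\,dt$, where $\A\chi$ is a periodic, locally finite measure with a continuous density off the corners. The kernels $K_t$ have integral one and are bounded in $L^1$. They also satisfy $|K_t(x)|\leq C\sqrt t\,x^{-2}$ for $t\leq1$, because the second derivative of $\zeta\mapsto e^{t(|\zeta|^s-\zeta^2)}$ is a measure of total variation $O(\sqrt t)$. Hence $K_t*\A\chi\to\A\chi$ uniformly on the set in question, and the claim follows.

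For small $\tau$ and all $h\in[1,P/2]$ we conclude that
\[
\omega_\phi(h)\geq\omega(h)+3\Gamma\tau\geq(1+\Gamma\tau)\omega(h).
\]
If $0<h<1$, choose an integer $i$ with $ih\in[1,2]$. Since $\omega_\phi$ is subadditive and $\omega$ is linear on $[0,2]$, we get $\omega_\phi(h)\geq\omega_\phi(ih)/i\geq(1+\Gamma\tau)\omega(h)$. This proves \eqref{gain}.
\end{proof}

To finish, apply Lemma \ref{profile} $i$ times with $\tau=\epsilon/(2i)$ and $i$ large, multiplying $c_1,c_2$ by $1+\Gamma\tau$ after each cycle. This carries $\chi$ to $A\chi$ in total time $\epsilon/2$, where $A=(1+\Gamma\tau)^i\geq\Gamma\epsilon/2$. Lemmas \ref{plane} and \ref{word} provide a datum $\theta_0=\chi(x_1)+\psi$ with $\|\nabla\theta_0\|\leq2$, a Hamiltonian of the form \eqref{switch}, and a time $t<\epsilon$ with $\|\theta(t)-A\chi(\tilde e\cdot x)\|\leq1$. Comparing the points $0$ and $\tilde e$ gives $\|\nabla\theta(t)\|\geq\Gamma\epsilon/2-2$. Theorem \ref{thm3} follows on taking $\Gamma$ large.\qed

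\begin{rem}\label{knv}
For $s<1$, the two-point argument of \cite{Ib} gives \eqref{bound} for every admissible $H$. Take smooth data, let $M:=\sup_{[0,T]}\|\nabla\theta\|$, and set
\[
\Omega(t,\xi):=M_0\xi+\tfrac14M(1-e^{-\xi})+C_3Mt\xi.
\]
For large $C_3=C_3(d,\alpha)$ we have $\partial_t\Omega-4\partial_\xi^2\Omega\geq C_1M\xi^{1-s}$. Suppose that
\[
\theta(t,x)-\theta(t,y)-\Omega(t,|x-y|)-\varepsilon t-\varepsilon'\sqrt{1+|x|^2}
\]
has a positive maximum. At that point $t>0$ and $x\neq y$, the two gradients differ by $O(\varepsilon')$, and $\Delta\theta(t,x)-\Delta\theta(t,y)\leq4\partial_\xi^2\Omega+O(\varepsilon')$. The equation and \eqref{holder} then give $\varepsilon\leq O(\varepsilon')$, which is false for small $\varepsilon'$. So $\theta(t)$ has modulus $\Omega(t,\cdot)$, and $M\leq M_0+M/4+C_3MT$. Thus $M\leq2M_0$ for $T\leq1/(4C_3)$.
\end{rem}

\section{Concluding Remarks}
The sign and isotropy of the nonlocal term play no role in Theorem \ref{thm1}. The same proof applies to $\int D_y\theta\,\pi(dy)$ for any signed measure $\pi$ with $\int\min\{1,|y|^s\}\,|\pi|(dy)<\infty$ for some $s<2$, with $C_0$ depending also on this integral.

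The difficulty treated here is specific to classical dissipation. If $-\Delta$ is replaced by $(-\Delta)^\gamma$ with $\alpha<\gamma<1$, the kernel of $\nu(-\Delta)^\gamma-\mu(-\Delta)^\alpha$ has the good sign near the origin. A maximum principle then survives up to a bounded operator, as was observed in \cite{GH}.

Several questions remain open. In Theorem \ref{thm3} the Hamiltonian depends on time, $\|\theta_0\|_{L^\infty}$ is large, and each individual solution is global. We do not know whether a fixed, time-independent, nonconvex Hamiltonian can produce gradient blowup when $\alpha\geq1/2$. In Theorem \ref{thm2}, the lower bound is proved only for even $p$, and as a function of time it matches \eqref{poly} only up to a logarithmic factor. We do not expect the exponent $n_0$ obtained here to be optimal.

\end{document}
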